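\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\Hr}{H^1_r(\RT)}
\newcommand{\Ham}{\mathcal{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf On the Schr\"odinger-Maxwell equations\\ with a general nonlinear term\\ and a large coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger-Maxwell equations in $\RT$ under the hypotheses of Berestycki and Lions, with no smallness assumption on the coupling constant $q$. We characterize the nonlinearities for which a positive radial solution exists for every $q>0$. In general, a solution exists for almost every $q$ below a sharp threshold, and for every such $q$ unless the primitive of the nonlinearity is comparable to $s^3$ at infinity.
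\end{abstract}

\section{Introduction}

The system
\begin{equation}\label{SM}\tag{$\mathcal{SM}$}
\left\{
\begin{array}{ll}
-\Delta u+q\phi u=g(u)&\hbox{in }\RT,\\
-\Delta \phi=q u^2&\hbox{in }\RT,
\end{array}
\right.
\end{equation}
describes standing waves of a charged particle in its own electrostatic field \cite{BF}. Here $q>0$, and by a solution we mean a weak solution with $u\in H^1(\RT)\cap L^\infty(\RT)$ and $\phi\in\mathcal D^{1,2}(\RT)$. For $g(s)=-s+s^p$, Ruiz \cite{Ru} showed that the exponent $p=2$ separates two regimes. If $2<p<5$ there is a positive solution for every $q$, while if $1<p\le 2$ there is one for small $q$ and none for large $q$.

We work under the hypotheses of Berestycki and Lions \cite{BL}:
\begin{itemize}
\item[({\bf g1})] $g\in C(\R,\R)$;
\item[({\bf g2})] $-\infty <\liminf_{s\to 0^+} g(s)/s\le \limsup_{s\to 0^+}g(s)/s=-m<0$;
\item[({\bf g3})] $\limsup_{s\to +\infty}g(s)/s^5\le 0$;
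\item[({\bf g4})] $G(s):=\int_0^s g$ is positive at some $s>0$.
\end{itemize}
In this generality Azzollini, d'Avenia and Pomponio \cite{ADP} found a positive radial solution for $q$ small. Smallness is also required in the nonradial and critical versions \cite{Az,ZOS}. To our knowledge, results for all $q$ need a structural assumption on $g$, such as an Ambrosetti-Rabinowitz condition with exponent larger than $3$ \cite{LWZ}, or $G(s)/s^3\to+\infty$ together with a monotonicity condition \cite{TC}. For the zero mass equation, a classification according to the limit of $g(s)/s^2$ is developed in \cite{MP}.

Let $\psi_u\in\mathcal D^{1,2}(\RT)$ solve $-\Delta\psi_u=u^2$, and set
\[
A(u):=\irt|\nabla u|^2,\qquad D(u):=\irt\psi_uu^2,\qquad
q_*:=\sup_u\frac{\sqrt2\irt G(u)}{\sqrt{A(u)D(u)}},
\]
where $u$ ranges over the bounded, nonnegative, nonzero radial functions in $H^1(\RT)$. By ({\bf g4}) and \cite{BL}, $q_*\in\,]0,+\infty]$. The energy takes negative values on such functions exactly when $q<q_*$. This threshold appears in the work of Chen and Wu \cite{CW}, who obtain two solutions below it when $g(s)+s$ behaves at infinity like a power $s^p$ with $1\le p<2$. See \cite{SS} for related extremal values.

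Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm({\bf g1-4})}, and let $E$ be the set of those $q\in\,]0,q_*[$ for which \eqref{SM} has no positive radial solution.
\begin{itemize}
\item[(a)] There is no positive radial solution for $q>\frac{3}{\sqrt5}\,q_*$.
\item[(b)] $E$ has Lebesgue measure zero.
\item[(c)] There is an absolute constant $\kappa>0$ such that, if $q\in E$, then $g(s)>0$ for all large $s$ and
\[
\kappa q\le\liminf_{s\to+\infty}\frac{G(s)}{s^3}\le\limsup_{s\to+\infty}\frac{G(s)}{s^3}\le\frac q\kappa .
\]
In particular $E=\emptyset$, unless $G(s)$ is comparable to $s^3$ at infinity.
\item[(d)] If $g(s)=O(s^2)$ and $|g(s)s-3G(s)|/s^{3/2}\to+\infty$ as $s\to+\infty$, then $E=\emptyset$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm({\bf g1-4})}. Then \eqref{SM} has a positive radial solution for every $q>0$ if and only if $q_*=+\infty$. If $\liminf_{s\to+\infty}G(s)/s^3>-\infty$, this is equivalent to
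\begin{equation}\label{eq:super}
\limsup_{s\to+\infty}\frac{G(s)}{s^3}=+\infty .
\end{equation}
If \eqref{eq:super} fails, then for large $q$ there is no positive solution, radial or not.
\end{corollary}

We add a few comments.
\begin{itemize}
\item By (c), $E$ does not accumulate at $0$, so Theorem \ref{main} contains the result of \cite{ADP}.
\item Condition \eqref{eq:super} concerns only a sequence of values of $G$. The corollary applies, for instance, to $g(s)=-s+s^2(2+\sin s)\log(1+s)$, for which $g(s)s-3G(s)$ changes sign infinitely often.
\item By (c) and (d), $E=\emptyset$ whenever $g$ is a finite linear combination of powers satisfying ({\bf g1-4}).
\item The range $q<q_*$ cannot be enlarged in general. For $g(s)=-s+s^2$ a positive radial solution exists if and only if $q<q_*$, and $q_*$ is finite (see the end of Section \ref{val}).
\item We do not prove that $E$ is always empty. When $G$ is comparable to $s^3$ and (d) does not apply, a null set of values of $q$, confined by (c), remains undecided.
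\end{itemize}

Part (b) comes from the monotonicity trick of Struwe and Jeanjean \cite{Sw,J}. The real difficulty is to reach a prescribed $q$. The energy and the Pohozaev identity control only the difference $A-q^2D/2$, and no assumption on $g(s)s$ is available. We therefore do not try to bound Palais-Smale sequences. If the mountain pass level $c$ is not critical, the component of $0$ in the sublevel set below $c$ is an unbounded valley, on which the energy stays between $0$ and $c$. We show that this valley contains solutions of nearby equations with any large Coulomb energy $d$, and that they have height at least of order $d^{2/3}$ on a set of measure of order $1/d$. This determines the growth of $G$. Concentration at the origin is excluded by a second variation which does not involve $G$, in the spirit of the estimates of Cabr\'e and Capella \cite{CC} for stable radial solutions. Spreading to infinity is excluded by a pointwise bound on the radial Hamiltonian, which holds although the solutions need not be monotone.

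Section \ref{fun} sets up the variational problem and treats almost every $q$. Section \ref{val} studies the valley and completes the proofs. The pointwise bound is proved in the Appendix.

\medskip
\begin{center}{\bf NOTATION}\end{center}
\begin{itemize}
\item $\Hr$ is the space of radial functions in $H^1(\RT)$, with norm $\|\cdot\|$. We write $u(r)$ for $u(x)$, $r=|x|$, and $\|\cdot\|_p$ for the $L^p$ norm.
\item $B_r$ is the ball of radius $r$ centered at $0$, and $|S|$ is the measure of $S\subset\RT$.
\item $C$ denotes absolute constants. Constants $C_g$, the symbols $o(\cdot)$ and $O(\cdot)$, and the meaning of ``large'' may depend on $g$ and $q$.
\end{itemize}

\section{Functional setting}\label{fun}

Since $\phi=q\psi_u$, system \eqref{SM} is the case $\lambda=q^2$ of
\begin{equation}\label{eq:lam}
-\Delta u+\lambda\psi_uu=g(u)\qquad\hbox{in }\RT .
\end{equation}
We collect some known facts (see \cite{Ru,DM,ADP}).

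\begin{lemma}\label{le:prop}
Let $u\in H^1(\RT)$.
\begin{itemize}
\item[i)] For $a,\theta>0$, $A(au(\cdot/\theta))=a^2\theta A(u)$ and $D(au(\cdot/\theta))=a^4\theta^5D(u)$.
\item[ii)] $\|u\|_3^3=\irt\nabla\psi_u\cdot\nabla|u|\le\sqrt{A(u)D(u)}$.
\item[iii)] If $u$ is radial and $Q_u(r):=\int_0^ru^2t^2\,dt$, then
\[
\psi_u(r)=\frac{Q_u(r)}r+\int_r^\infty u^2t\,dt,\qquad
\frac{D(u)}{4\pi}=\int_0^\infty\frac{Q_u^2}{r^2}\,dr=2\int_0^\infty Q_uu^2r\,dr .
\]
\item[iv)] If $\lambda\in\R$ and $u$ is a bounded solution of \eqref{eq:lam} with $G(u)\in L^1(\RT)$, then
\begin{equation}\label{eq:poho}
\frac12A(u)+\frac54\lambda D(u)=3\irt G(u).
\end{equation}
\end{itemize}
\end{lemma}

The next estimates are of the kind underlying the radial embeddings of \cite{Ru2}.

\begin{lemma}\label{le:rad}
If $v\in\Hr$, $A(v)\le1$ and $D(v)\le 1$, then
\[
\int_0^\infty v^2\,dr\le C,\quad Q_v(r)\le C\min\{r^2,r^{1/2}\},\quad |v(r)|\le C\min\{r^{-1/2},r^{-7/8}\}.
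\]
\end{lemma}

\begin{proof}
The first bound is Hardy's inequality, and it gives $Q_v(r)\le Cr^2$. Since $Q_v$ is nondecreasing, $Q_v(r)^2/r\le\int_r^\infty Q_v^2t^{-2}dt\le1$. The Cauchy-Schwarz inequality gives $|v(r)|\le\int_r^\infty|v'|\le r^{-1/2}$. Finally $\int_r^{2r}v^2dt\le Cr^{-3/2}$ and $\int_r^{2r}v'^2dt\le r^{-2}$, so for $r\ge1$
\[
v(r)^2\le\frac1r\int_r^{2r}v^2\,dt+2\int_r^{2r}|vv'|\,dt\le Cr^{-7/4}.\qedhere
\]
\end{proof}

The function $u(\sqrt q\,\cdot)$ solves \eqref{eq:lam} with $\lambda=q^2$ if and only if $q(-\Delta u+\psi_uu)=g(u)$. We therefore consider on $\Hr$
\[
J_q(u):=qF(u)-\irt G(u),\qquad F(u):=\frac12A(u)+\frac14D(u).
\]
Fix $\bar q\in\,]0,q_*[$. As $\min_{\theta>0}\theta^{-3}F(u(\cdot/\theta))=\sqrt{A(u)D(u)/2}$, there is a bounded radial $z\ge0$ with $J_{\bar q}(z)<0$. We modify $g$ as follows, keeping its name. We set $g(s)=-ms$ for $s<0$. If $g(s)>0$ for all large $s$, nothing else is changed. Otherwise we choose $s_0>\|z\|_\infty$ with $g(s_0)\le0$ and set $g(s)=g(s_0)$ for $s\ge s_0$; then $G$ is bounded above. In both cases $|g(s)|\le C_g(|s|+|s|^5)$, $g(s)=o(s^5)$ at infinity, and there are $b,\delta>0$ such that
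\begin{equation}\label{eq:g}
g(s)\ge-bs\quad\hbox{for }s\ge0,\qquad g(s)s\le-\frac m2s^2\quad\hbox{for }s\le\delta .
\end{equation}

Thus $J_q$ is of class $C^1$, and its critical points are weak solutions by symmetric criticality. Any solution $u\in\Hr$ of \eqref{eq:lam} is of class $C^1(\RT)\cap C^2(\RT\setminus\{0\})$, by the Brezis-Kato theorem \cite{BK} and the radial equation, and it tends to $0$ at infinity. If $\lambda>0$, testing with the negative part gives $u\ge0$, and then $u>0$ or $u=0$ by \eqref{eq:g} and the strong maximum principle. In the second case above, testing with $(u-s_0)^+$ gives $u\le s_0$. The same holds with $g/q$ in place of $g$. Hence \emph{a nonzero critical point of $J_q$ yields a positive radial solution of the original system}.

Similarly to \cite{BL,ADP}, write $g=g_1-g_2$, where $g_1(s)=(g(s)+ms/2)^+$ for $s\ge0$ and $g_1(s)=0$ for $s<0$. Then $g_1$ vanishes for $s\le\delta$, $g_1(s)=o(s^5)$, and $g_2(s)s\ge ms^2/2$. By Sobolev's inequality,
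\begin{equation}\label{eq:low}
J_q(u)\ge\frac q2A(u)+\frac m4\|u\|_2^2-C_gA(u)^3 .
\end{equation}
In particular, a set on which $A$ and $J_q$ are bounded above is bounded in $\Hr$.

\begin{lemma}\label{le:PS}
If $(u_n)_n\subset\Hr$ and $(\lambda_n)_n\subset\R$ are bounded and $-\Delta u_n+\lambda_n\psi_{u_n}u_n-g(u_n)\to0$ in $(\Hr)'$, then $(u_n)_n$ has a convergent subsequence.
\end{lemma}

\begin{proof}
We argue as in \cite{ADP}. Along a subsequence, $\lambda_n\to\lambda$ and $u_n\to u$ weakly, a.e., and in $L^p(\RT)$ for $2<p<6$. Then $u$ solves \eqref{eq:lam} and $D(u_n)\to D(u)$. Moreover $\irt g_1(u_n)u_n\to\irt g_1(u)u$, because $0\le g_1(s)s\le\eps s^6+C_{g,\eps}s^4$ for every $\eps>0$. Testing the equations with $u_n$ and $u$, we get
\[
A(u_n)+\irt g_2(u_n)u_n\to A(u)+\irt g_2(u)u .
\]
Fatou's lemma applied to $g_2(s)s-ms^2/2\ge0$ gives
\[
\limsup_n\Big(A(u_n)+\frac m2\|u_n\|_2^2\Big)\le A(u)+\frac m2\|u\|_2^2,
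\]
so the convergence is strong.
\end{proof}

For $0<q\le\bar q$ define
\[
\Gamma_q:=\{\gamma\in C([0,1],\Hr)\mid\gamma(0)=0,\ J_q(\gamma(1))<0\},\qquad
c(q):=\inf_{\gamma\in\Gamma_q}\max J_q\circ\gamma .
\]
The function $c$ is finite and nondecreasing, and it is positive by \eqref{eq:low}.

Suppose that $c(q)$ is not a critical value of $J_q$, and let $R>0$. By Lemma \ref{le:PS}, $\|J_q'\|$ is bounded away from $0$ where $\|u\|\le R+2$ and $J_q(u)$ is close to $c(q)$. The quantitative deformation lemma \cite[Lemma 2.3]{W} then gives, for every small $\eps>0$, a continuous map $\Theta:\Hr\to\Hr$ such that
\begin{equation}\label{eq:def}
\begin{gathered}
\Theta(0)=0,\qquad J_q(\Theta(u))\le J_q(u),\qquad\|\Theta(u)-u\|\le1,\\
J_q(\Theta(u))<c(q)\quad\hbox{if }\|u\|\le R\hbox{ and }J_q(u)\le c(q)+\eps .
\end{gathered}
\end{equation}

\begin{lemma}\label{le:ae}
If $c$ is differentiable at $q\in\,]0,\bar q[$, then $c(q)$ is a critical value of $J_q$.
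\end{lemma}

\begin{proof}
Let $L=c'(q)+2$. For small $h>0$ there is $\gamma\in\Gamma_{q+h}\subset\Gamma_q$ along which $J_q+hF=J_{q+h}\le c(q)+Lh$. At the points of $\gamma$ where $J_q\ge c(q)$ we have $F\le L$, so by \eqref{eq:low} these points lie in a ball of radius $R$ independent of $h$. If $c(q)$ were not critical, \eqref{eq:def} with $\eps=Lh$ would give a path $\Theta\circ\gamma\in\Gamma_q$ on which $J_q<c(q)$, which is impossible.
\end{proof}

\section{The valley of the origin}\label{val}

In Lemmas \ref{le:unb}--\ref{le:N} we fix $q\le\bar q$ and \emph{assume that $c(q)$ is not a critical value of $J_q$}. Replacing $g$ by $g/q$, we may take $q=1$. We write $I=J_1$ and $c=c(1)$, and we let $\Omega$ be the connected component of $0$ in $\{I<c\}$. This set is open and path connected, so the definition of $c$ gives
\begin{equation}\label{eq:val}
0\le I<c\quad\hbox{on }\Omega .
\end{equation}
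Consequently, \emph{along a continuous curve which starts in $\Omega$ and on which $I$ does not increase, $I$ drops by less than $c$}.

\begin{lemma}\label{le:unb}
We have $D(\Omega)=[0,+\infty[$. Moreover, uniformly for $u\in\Omega$ with $D(u)=d$,
\begin{equation}\label{eq:bal}
A(u)=\frac d2+O(\sqrt{d+1}),\qquad\irt G(u)=\frac d2+O(\sqrt{d+1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in\Omega$ and
\[
f(\theta):=I(u(\cdot/\theta))=\frac\theta2A(u)+\frac{\theta^5}4d-\theta^3\irt G(u).
\]
Since $\irt G(u)=A(u)/2+d/4-I(u)$, we have $f'(1)=d/2-A(u)+3I(u)$. Also, for a suitable $L=C(A(u)+d+c)$, we have $|f'(1)|\le L/2$ and $|f''|\le L$ on $[1/2,3/2]$. Moving downhill from $\theta=1$ by $|f'(1)|/L$, the function $f$ decreases monotonically by at least $f'(1)^2/(2L)$. Hence $f'(1)^2\le2cL$. This gives first $A(u)=O(d+1)$ and then \eqref{eq:bal}.

By \eqref{eq:bal} and \eqref{eq:low}, if $D$ were bounded on $\Omega$, then $\Omega$ would lie in a ball $\{\|u\|\le R-2\}$. Take $\eps$ and $\Theta$ as in \eqref{eq:def}, and $\gamma\in\Gamma_1$ with $I\circ\gamma\le c+\eps$. Stop $\gamma$ when its norm first equals $R$, if this happens. The image of this path under $\Theta$ starts at $0$ and lies in $\{I<c\}$, hence in $\Omega$. Its endpoint has negative energy or norm at least $R-1$, a contradiction. As $\Omega$ is connected and contains $0$, we get $D(\Omega)=[0,+\infty[$.
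\end{proof}

To $u\in\Omega$ with $D(u)=d>0$ we associate
\[
v:=d^{-2/3}u(d^{-1/3}\,\cdot).
\]
Then $D(v)=1$ and $A(v)=A(u)/d$, so Lemma \ref{le:rad} applies to $v$ when $d$ is large.

\begin{lemma}\label{le:sol}
For every large $d$ there are $u_d\in\Omega$ and $\lambda_d>0$ such that $D(u_d)=d$ and $u_d$ is a positive solution of \eqref{eq:lam} with $\lambda=\lambda_d$. As $d\to+\infty$, $\lambda_d\to1$ and $\|u_d\|_2^2=o(d)$.
\end{lemma}

\begin{proof}
The set $\Sigma=\Omega\cap\{D=d\}$ is nonempty, bounded, and relatively open in the $C^1$ manifold $\{D=d\}$. We have $0\le\inf_\Sigma I<c$, and every point of $\overline\Sigma$ where $I<c$ belongs to $\Sigma$. Ekeland's principle on $\overline\Sigma$ therefore gives a minimizing sequence $u_n\in\Sigma$ and numbers $\mu_n$ with $I'(u_n)-\mu_nD'(u_n)\to0$. Since $\langle D'(u_n),u_n\rangle=4d$, the $\mu_n$ are bounded. By Lemma \ref{le:PS}, a subsequence converges to some $u_d\in\Sigma$, which solves \eqref{eq:lam} for some $\lambda_d\in\R$. Comparing \eqref{eq:poho} with \eqref{eq:bal} we find $\lambda_d\to1$. In particular $u_d>0$ for large $d$.

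By Lemma \ref{le:rad}, $u_d(r)\le Cd^{3/8}r^{-7/8}$. Thus $u_d\le\delta$ outside $B_R$, with $R=C_gd^{3/7}\ge1$, and
\[
\int_{B_{2R}}u_d^2\le C\sqrt{Rd}=O(d^{5/7}).
\]
Let $\chi$ be a cut-off function with $\chi=0$ on $B_R$, $\chi=1$ outside $B_{2R}$ and $|\nabla\chi|\le1$. Testing the equation with $\chi^2u_d$ and using \eqref{eq:g}, we obtain $\frac m2\irt\chi^2u_d^2\le\irt|\nabla\chi|^2u_d^2=O(d^{5/7})$.
\end{proof}

We now exclude concentration at the origin.

\begin{lemma}\label{le:conc}
If $u\in\Omega$ and $d=D(u)$ is large, then for every $\sigma>0$
\[
\int_{B_\sigma}|\nabla v|^2\le C\Big(\sigma^2+\frac cd\Big).
\]
\end{lemma}

\begin{proof}
Let $h(r)=\min\{1,\sigma^2/r^2\}$ and $j=h+rh'/3$, so that $j=h$ for $r<\sigma$ and $j=h/3$ for $r>\sigma$. For $|t|\le1/2$ put
\[
R_t(r):=r(1+th(r))^{1/3},\qquad\hbox{so that}\qquad R_t^2R_t'=r^2(1+tj).
\]
The maps $R_t$ are increasing and uniformly bi-Lipschitz. Define $v_t:=v\circ R_t^{-1}$ and $u_t:=d^{2/3}v_t(d^{1/3}\,\cdot)$. Then $t\mapsto u_t$ is a continuous curve in $\Hr$ with $u_0=u$, and
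\[
f(t):=I(u_t)=d\,F(v_t)-\irt G(u_t).
\]
The last integral is an affine function of $t$, because the Jacobian $1+tj$ is affine in $t$. Next,
\[
A(v_t)=4\pi\int_0^\infty\frac{(1+th)^{4/3}}{1+tj}\,v'^2r^2\,dr .
\]
Both $(1+x)^{1/3}$ and $(1+x)^{4/3}/(1+x/3)$ have second derivative $-2/9$ at $x=0$. Hence there is an absolute $t_0\in\,]0,1/2]$ such that $\partial_t^2A(v_t)\le-\frac19\irt h^2|\nabla v|^2$ for $|t|\le t_0$. Finally, by Lemma \ref{le:prop},
\[
D(v_t)=8\pi\int_0^\infty\!\!\int_0^r\frac{(1+tj(r))(1+tj(s))}{(1+th(r))^{1/3}}\,v(s)^2s^2\,v(r)^2r\,ds\,dr .
\]
The second $t$-derivative of the fraction is bounded by $Ch(r)$, since the factor depending on $s$ is affine in $t$. Using $Q_v(r)\le Cr$ and $h(r)r^2\le\sigma^2$, we get
\[
|\partial_t^2D(v_t)|\le C\int_0^\infty hQ_vv^2r\,dr\le C\sigma^2\int_0^\infty v^2\,dr\le C\sigma^2 .
\]
Thus $f''\le-dL$ on $[-t_0,t_0]$, where $L=\frac1{18}\int_{B_\sigma}|\nabla v|^2-C\sigma^2$. If $L>0$, then in one of the two directions $f$ decreases monotonically from $t=0$ by at least $dLt_0^2/2$. Therefore $L\le2c/(dt_0^2)$.
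\end{proof}

Let $v_d$ be the rescaling of $u_d$. The following is the central estimate.

\begin{lemma}\label{le:key}
There is an absolute constant $\eta>0$ such that, for all large $d$,
\[
|\{x\in B_{1/\eta}\mid v_d(x)\ge\eta\}|\ge\eta .
\]
In particular $|\{u_d\ge\eta d^{2/3}\}|\ge\eta/d$.
\end{lemma}

\begin{proof}
Write $u=u_d$, $v=v_d$ and $V=\lambda_d\psi_u$. Lemma \ref{le:ham} in the Appendix gives
\[
\frac12|\nabla u|^2+G(u)-\frac12Vu^2\le\Big(\frac{V+b}8+\frac{16}{|x|^2}\Big)u^2 .
\]
We integrate over $\RT$. By \eqref{eq:bal} and Lemma \ref{le:sol}, the left side gives $d/4+o(d)$, while $\frac18\irt(V+b)u^2=d/8+o(d)$. Hence, for large $d$,
\begin{equation}\label{eq:hardy}
4\pi\int_0^\infty v^2\,dr=\frac1d\irt\frac{u^2}{|x|^2}\ge\frac1{200}.
\end{equation}
By Lemma \ref{le:rad}, $\int_R^\infty v^2dr\le CR^{-3/4}$. For $\sigma\le1$, Hardy's inequality and Lemmas \ref{le:rad} and \ref{le:conc} give
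\[
\int_0^{\sigma^3}v^2\,dr\le2\int_0^\sigma(v-v(\sigma))^2\,dr+2\sigma^3v(\sigma)^2\le C\Big(\sigma^2+\frac cd\Big).
\]
So there are absolute constants $\sigma$ and $R$ such that, for large $d$, the interval $[\sigma^3,R]$ contributes at least $1/400$ to \eqref{eq:hardy}. On this interval $v\le C\sigma^{-3/2}$, and the claim follows.
\end{proof}

\begin{lemma}\label{le:growth}
There is an absolute constant $\kappa>0$ such that $\kappa s^3\le G(s)\le s^3/\kappa$ for all large $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:g}, $\widetilde G(s):=G(s)+bs^2/2$ is nonnegative and nondecreasing on $[0,+\infty[$. By \eqref{eq:bal} and Lemma \ref{le:sol},
\begin{equation}\label{eq:Gt}
\irt\widetilde G(u_d)=\frac d2+o(d).
\end{equation}
Lemma \ref{le:key} then gives $\widetilde G(\eta d^{2/3})\le d^2/\eta$ for all large $d$. This means that $\widetilde G(s)\le\eta^{-4}s^3$ for all large $s$, which proves the upper bound. It also gives $\widetilde G(s)\le\eta^{-4}s^3+C_gs^2$ for all $s\ge0$.

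For the lower bound, let $\eps\in\,]0,1[$ and $R\ge1$. Sobolev's inequality and Lemma \ref{le:rad}, applied on dyadic annuli, give
\begin{gather*}
\int_{\{v_d\ge1/\eps\}}v_d^3\le C\eps^3,\qquad|\{v_d>\eps\}|\le C\eps^{-6},\\
\int_{\{v_d\le\eps\}}v_d^3\le C\eps^3R^3+C\sum_{k\ge0}(2^kR)^{-7/8}Q_{v_d}(2^{k+1}R)\le C\eps^3R^3+CR^{-3/8}.
\end{gather*}
Choose absolute constants $R$, and then $\eps$, so that the sum of the two integrals of $v_d^3$ is at most $\eta^4/4$. Since $u_d^3\,dx$ rescales to $d\,v_d^3\,dx$, \eqref{eq:Gt} yields
\[
\frac d2+o(d)\le\frac d4+C_g\|u_d\|_2^2+\frac{C}{\eps^6d}\,\widetilde G(d^{2/3}/\eps).
\]
Hence $\widetilde G(s)\ge\eps^9s^3/C$ for all large $s$, and the lower bound for $G$ follows.
\end{proof}

\begin{lemma}\label{le:N}
Let $N(s):=g(s)s-3G(s)$. If $g(s)=O(s^2)$ as $s\to+\infty$, then $|N(s)|/s^{3/2}$ does not tend to $+\infty$.
\end{lemma}

\begin{proof}
Fix $K>0$ with $g(s)\le Ks^2$ for $s\ge0$. Write $u=u_d$ and $V=\lambda_d\psi_u$, and let $\beta$ be as in Lemma \ref{le:ham}. We first prove a decay estimate.

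By Lemma \ref{le:key}, $rV(r)\ge\lambda_dQ_u(r)\ge d^{1/3}/C$ for $r\ge d^{-1/3}/\eta$. By \eqref{eq:log}, $u\ge u(r)/e$ on $[r,r+1/(r\beta(r))]$. Hence $V(r)\ge\lambda_d\int_r^\infty u^2t\,dt\ge u(r)^2/(C\beta(r))$, and so
\[
\frac{u^2}{V^2}\le C\frac\beta V\le C\Big(\frac1{\sqrt{r^2V}}+\frac{\sqrt b}{rV}+\frac1{r^2V}\Big).
\]
We can therefore fix $R\ge1/\eta$, independent of $d$, such that $u\le V/(2K)$ and $r^2V\ge4$ for $r\ge Rd^{-1/3}$ and $d$ large. In this region $\Delta u\ge Vu/2\ge2u/r^2$. Moreover $\Delta r^{-2}=2r^{-4}$ and $u(Rd^{-1/3})\le Cd^{2/3}$. The maximum principle gives $u(r)\le C_gr^{-2}$ for $r\ge Rd^{-1/3}$. Consequently
\begin{equation}\label{eq:tail}
\int_{\{u_d\le L\}}u_d^2=O(1)\qquad\hbox{for each fixed }L>0 .
\end{equation}

Suppose now that $|N(s)|/s^{3/2}\to+\infty$. Then $N$ has constant sign on some half line $[L,+\infty[$, and $|N(s)|\le C_gs^2$ on $[0,L]$. Let $w_t:=t^2u_d(t\,\cdot)$ for $t\in[1/2,2]$. By \eqref{eq:tail}, $\int_{\{w_t\le L\}}|N(w_t)|=O(1)$. By Lemma \ref{le:key},
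\[
\int_{\{w_t>L\}}|N(w_t)|\ge\frac\eta{8d}\,\inf\{|N(s)|\mid s\ge\eta d^{2/3}/4\}\to+\infty .
\]
So $\irt N(w_t)$ tends to $+\infty$ or to $-\infty$ as $d\to+\infty$, uniformly in $t$. On the other hand,
\[
t\,\frac{\partial}{\partial t}I(w_t)=3I(w_t)-2\irt N(w_t).
\]
As long as $w_t\in\Omega$, the right side has a fixed sign and arbitrarily large modulus, by \eqref{eq:val}. Moving downhill from $t=1$, the curve remains in $\Omega$, and $I$ drops by more than $c$ before $t$ reaches $1/2$ or $2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $u$ is a positive solution, \eqref{eq:poho} gives
\begin{equation}\label{eq:non}
q\sqrt{\tfrac52A(u)D(u)}\le\frac12A(u)+\frac54q^2D(u)=3\irt G(u).
\end{equation}
If $u$ is radial, the right side is at most $3q_*\sqrt{A(u)D(u)/2}$, so $q\le3q_*/\sqrt5$.

(b) The monotone function $c$ is differentiable almost everywhere. By Lemma \ref{le:ae}, $E\,\cap\,]0,\bar q[$ is a null set for each $\bar q<q_*$.

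(c), (d) Let $q\in E$ and take $\bar q=q$. The positive number $c(q)$ is not a critical value of $J_q$, so Lemmas \ref{le:growth} and \ref{le:N} apply to the modified nonlinearity divided by $q$. By Lemma \ref{le:growth}, its primitive is not bounded above. Hence the original $g$ is positive for large $s$ and has not been changed on $[0,+\infty[$. The inequalities in (c) now follow from Lemma \ref{le:growth}, and (d) follows from Lemma \ref{le:N}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If \eqref{eq:super} fails, then $K:=\sup_{s>0}G(s)/s^3$ is finite, by ({\bf g2}). Part ii) of Lemma \ref{le:prop} gives $q_*\le\sqrt2K$. Together with \eqref{eq:non}, it also excludes all positive solutions for $q>3K\sqrt{2/5}$.

Thus $q_*=+\infty$ implies \eqref{eq:super}, and then $E=\emptyset$ by (c), so there is a solution for every $q$. If $q_*<+\infty$, (a) applies.

Finally, suppose that $G(s)\ge-C_g(1+s^3)$ for $s\ge0$ and that $G(s_n)/s_n^3\to+\infty$, with $s_n\to+\infty$. Fix a radial $w\in C_0^\infty(B_2)$ with $0\le w\le1$ and $w=1$ on $B_1$, and put $u_n=s_nw(\sqrt{s_n}\,\cdot)$. Then $\sqrt{A(u_n)D(u_n)}=s_n^{3/2}\sqrt{A(w)D(w)}$, whereas
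\[
\irt G(u_n)\ge s_n^{3/2}\Big(|B_1|\frac{G(s_n)}{s_n^3}-C_g\Big).
\]
Hence $q_*=+\infty$.
\end{proof}

It remains to justify the comment on $g(s)=-s+s^2$. Here $q_*\le\sqrt2/3$ and $g(s)s-3G(s)=s^2/2$, so by (d) there is a positive radial solution for every $q<q_*$. Conversely, let $u$ be such a solution. Combining \eqref{eq:poho} with the equation tested against $u$, we get
\[
q\sqrt{A(u)D(u)/2}\le\frac12A(u)+\frac{q^2}4D(u)=\frac13\|u\|_3^3-\frac16\|u\|_2^2<\frac13\|u\|_3^3 .
\]
Inserting $tu$ in the definition of $q_*$ and letting $t\to+\infty$, we find $q_*\sqrt{A(u)D(u)/2}\ge\frac13\|u\|_3^3$. Therefore $q<q_*$.

\appendix

\section{A pointwise bound for the radial Hamiltonian}

Here $g$ is the modified nonlinearity of Section \ref{fun}, so that $g(s)\ge-bs$ for $s\ge0$.

\begin{lemma}\label{le:ham}
Let $u\in\Hr$ be a positive solution of \eqref{eq:lam} with $\lambda>0$. Set
\[
V:=\lambda\psi_u,\quad U:=V+b,\quad\beta:=\frac{\sqrt U}r+\frac1{r^2},\quad
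\Ham:=\frac12u'^2+G(u)-\frac12Vu^2 .
\]
Then, for every $r>0$,
\begin{gather}
-u'\le r\beta u,\label{eq:log}\\
\Ham\le\Big(\frac U8+\frac{16}{r^2}\Big)u^2 .\label{eq:H}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{le:prop}, $0\le-V'\le V/r$. In particular $U$, $\beta$ and $r\beta$ are nonincreasing. The equation $u''+\frac2ru'=Vu-g(u)$ gives
\begin{equation}\label{eq:dH}
\Ham'=-\frac2ru'^2-\frac12V'u^2 .
\end{equation}
Thus $\Ham'$ is integrable at infinity. Since $\Ham\in L^1(\RT)$, it follows that $\Ham(r)\to0$ as $r\to+\infty$.

\smallskip
\emph{Step 1: proof of \eqref{eq:log}.} The function $w=ru$ is positive and satisfies $w''\le Uw$, so $y=-w'/w$ satisfies $y'\ge y^2-U$. If $y(r_0)>\sqrt{U(r_0)}$ for some $r_0$, then $y$ blows up at a finite radius, because $U\le U(r_0)$ beyond $r_0$. This is impossible. Hence $-u'/u=y+1/r\le r\beta$.

\smallskip
\emph{Step 2: if $u'(r)\le0$, then $\Ham(r)\le\beta(r)u(r)^2$.} We use a rising sun decomposition. For $t\ge r$ let $\mu(t):=\min_{[r,t]}u$, and let $\mathcal O:=\{t>r\mid u(t)>\mu(t)\}$. Let $]t_1,t_2[$ be a component of this open set. The function $\mu$ is constant on it, and $t_2$ is finite because $u\to0$ at infinity. So $u(t_1)=u(t_2)$ and $u>u(t_1)$ on $]t_1,t_2[$. Also $u'(t_1)\le0$, by assumption if $t_1=r$ and by the definition of $\mu$ otherwise. Hence $u'(t_1)=0$, and
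\[
\Ham(t_2)-\Ham(t_1)=\frac12u'(t_2)^2+\frac12\big(V(t_1)-V(t_2)\big)u(t_1)^2\ge0 .
\]
Summing over the components, $\int_{\mathcal O}\Ham'\ge0$. Almost everywhere on $]r,+\infty[\,\setminus\mathcal O$ we have $u=\mu$ and $u'=\mu'\le0$. There, by \eqref{eq:dH} and \eqref{eq:log},
\[
-\Ham'(t)\le\frac2tu'(t)^2\le-2\beta(r)\mu(t)\mu'(t).
\]
Therefore $\Ham(r)=-\int_r^\infty\Ham'\le-\beta(r)\int_r^\infty(\mu^2)'=\beta(r)u(r)^2$.

\smallskip
\emph{Step 3: $G(u)-\frac12Vu^2\le\beta u^2$ everywhere.} Given $r$, let $t\ge r$ be the largest radius with $u(t)=u(r)$. Then $u'(t)\le0$ and $V(t)\le V(r)$, so by Step 2
\[
G(u(r))-\frac12V(r)u(r)^2\le\Ham(t)\le\beta(t)u(t)^2\le\beta(r)u(r)^2 .
\]

\emph{Step 4: proof of \eqref{eq:H}.} Let $k:=U/8+16/r^2$ and $Z:=\Ham-ku^2$. We have $2\beta\le U/8+10/r^2<k$. As $u(0)>0$, $Z\to-\infty$ when $r\to0^+$. Suppose that $Z$ has a first zero $r$, so that $Z'(r)\ge0$. By Step 2, $u'(r)>0$. By Step 3, $u'^2\ge2(k-\beta)u^2\ge ku^2$ at $r$. Using \eqref{eq:dH} together with $V\le8k$, $|k'|\le2k/r$ and $\sqrt k\ge4/r$, we obtain at this point
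\[
Z'\le\Big(\frac V{2r}+|k'|-2k^{3/2}\Big)u^2\le(4+2-8)\frac{ku^2}r<0 .
\]
This contradiction shows that $Z<0$ everywhere.
\end{proof}

\end{document}
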